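\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Q}{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Df}{\mathrm{Def}_{2b}}
\newcommand{\Lb}{\mathrm{L}^{2b}}
\newcommand{\Cb}{C^{2b}}
\newcommand{\Mn}{\mathrm{M}_n^{\#}}
\newcommand{\HC}{H_{\omega_1}}
\newcommand{\pp}{\prec_{\mathrm{proj}}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}

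\begin{document}

\title[Simpler proofs in Boolean-valued second-order logic]{Simpler proofs of two theorems on Boolean-valued second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikegami~\cite{Ikegami} proved that Boolean-valued second-order logic has compactness number $\omega_1$ if the Woodin cardinals form a proper class. He also proved that if Projective Determinacy holds in every set generic extension, then the inner model $\Cb$ built from this logic is forcing invariant, is the least inner model closed under all the operators $\Mn$, and is a premouse. We give simpler proofs of both theorems in full. The invariance, projective correctness and minimality of $\Cb$, and the Axiom of Choice in it, are obtained from Moschovakis's basis theorem and elementary forcing, with no inner model theory. Mice are needed only for the last item of the theorem, which is about them.
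\end{abstract}

\maketitle

\section{Introduction}

What second-order logic can express depends on the range of its relation variables. Under the full semantics they denote arbitrary relations on the domain. Under the Boolean-valued semantics of Ikegami and V\"a\"an\"anen~\cite{BVSOL} they denote arbitrary relations with values in a complete Boolean algebra, which amounts to using the full semantics inside a generic extension. The main results of Ikegami~\cite{Ikegami} separate the two semantics by two invariants:
\begin{itemize}
\item the compactness number;
\item the inner model obtained by using the logic in G\"odel's definition of L.
\end{itemize}

As to compactness, Magidor~\cite{Magidor} identified the compactness number of the full logic with the first extendible cardinal. Ikegami showed that the Boolean-valued logic has compactness number $\omega_1$, given a proper class of Woodin cardinals (Theorem~\ref{thm:compact} below). His proof goes through generically extendible cardinals, which were studied further by Usuba~\cite{Usuba}.

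As to inner models, the full logic yields HOD, by Myhill and Scott~\cite{MS}. Kennedy, Magidor and V\"a\"an\"anen~\cite{KMV} began the systematic study of the models given by other logics. Ikegami introduced the model $\Cb$ given by the Boolean-valued logic, and determined it under the hypothesis
\begin{equation}\tag{$\dagger$}
\text{Projective Determinacy ($\PD$) holds in every set generic extension of $V$.}
\end{equation}
His result is Theorem~\ref{mainthm} below.

We reprove these two theorems with the same hypotheses and conclusions. The main change concerns Theorem~\ref{mainthm}. Its proof in~\cite{Ikegami} first extends the operators $\Mn$ to all sets, by an induction on $n$ involving $\mathcal{Q}$-structures, and then deduces generic absoluteness for projective statements. We reverse this order. Absoluteness comes first, in a few lines. One lemma then computes the definability operator of the logic in every generically correct inner model, and this gives invariance, minimality and Choice together. The extension of $\Mn$ to all sets becomes a corollary of absoluteness. Table~\ref{table} compares the proofs.

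\begin{table}[ht]
\centering\small
\begin{tabular}{p{3.7cm}p{4.9cm}p{4.7cm}}\hline
 & In \cite{Ikegami} & Here\\ \hline
Compactness & via generic extendibility & one generic embedding\\
Projective absoluteness & via the mice $\Mn$ & basis theorem, homogeneity\\
Invariance, minimality & two arguments & one lemma\\
$\Mn$ on all sets & induction on $n$ & from absoluteness\\
Use of mice & all four items & item (4) only\\ \hline
\end{tabular}
\medskip
\caption{The two proofs}\label{table}
\end{table}

Several ideas are borrowed. The argument for Lemma~\ref{lem:abs} is folklore. The link between uniformization and generic absoluteness goes back to Woodin~\cite{Woodin}, and Goldberg and Hathaway~\cite{GH} give a closely related argument with scales. From~\cite{Ikegami} we keep the use of a collapse to make a formula suitable, the construction of a name in item~(2), and the use of an ultrapower and a lower part model in item~(4). The lower part construction is standard (see~\cite{CMI}), but we prove what we need about it. Our compactness proof has no new ingredient: it applies Ikegami's stationary tower embedding directly to the theory.

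Section~\ref{sec:basics} states the results that we quote and proves absoluteness. Section~\ref{sec:compact} treats compactness, Section~\ref{sec:L} treats $\Cb$, and Section~\ref{sec:Q} contains two questions.

\section{Basic definitions and theorems}\label{sec:basics}

The background theory is $\ZFC$ unless another is named. Generic extensions are set generic and may be trivial. Reals are subsets of $\omega$. For forcing we follow~\cite{Jech}.

\begin{Def}[\cite{BVSOL,Ikegami}]
A \emph{Boolean-valued structure} $\mathfrak{A}$ has a nonempty domain $A$ and a complete Boolean algebra $\bB$. It interprets each $n$-ary relation symbol by a function $A^n\to\bB$, and each constant by a partition of unity indexed by $A$. The value $\llbracket\phi\rrbracket\in\bB$ of a second-order formula is defined by the usual recursion. Equality on $A$ is two-valued, first-order variables range over $A$, and $n$-ary relation variables range over all functions $A^n\to\bB$. We call $\mathfrak{A}$ a \emph{model} of a theory $T$ if $\bigwedge_{\phi\in T}\llbracket\phi\rrbracket\neq0$.
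\end{Def}

Functions $A^n\to\bB$ are just names for relations on $A$. So $\mathfrak{A}$ names a full structure in the extension by $\bB$, and $\llbracket\phi\rrbracket$ is the Boolean value of the assertion that this structure satisfies $\phi$. Every structure in an extension has a copy whose domain is an ordinal. Hence \emph{a theory has a Boolean-valued model if and only if it has a full model in some generic extension}.

We also use that small forcing can be described in second-order logic.

\begin{Lem}[$\ZF$]\label{lem:force}
For each second-order formula $\phi$ in the language $\{\in\}$ there is a second-order formula $p\Vdash_R\phi$ with the following property. Whenever $R$ is a partial order on a subset of $A$ and $p$ is a condition, the full structure $(A,\in)$ satisfies $p\Vdash_R\phi$ if and only if $p$ forces that the full structure $(A,\in)$ of the extension by $R$ satisfies $\phi$. Here each $n$-ary variable $X$ of $\phi$ is replaced by an $(n+1)$-ary variable $\dot X$, read as a name for $\{\vec x\mid(\exists r\in G)\,\dot X(r,\vec x)\}$.
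\end{Lem}

\begin{proof}
Every relation on $A$ in the extension has a name of this form, so the usual clauses serve as a definition. The formulas $x\in y$ and $x=y$ are unchanged. We let $p\Vdash_R X(\vec x)$ say that $\{r\mid\dot X(r,\vec x)\}$ is predense below $p$, and $p\Vdash_R\neg\phi$ say that no extension of $p$ forces $\phi$. Forcing commutes with $\wedge$ and with both kinds of universal quantifier.
\end{proof}

For transitive models $M\subseteq N$ of $\ZF$, write $M\pp N$ if $(\HC,\in)^M\prec(\HC,\in)^N$. Here $\HC$ consists of the sets with countable transitive closure. By the usual coding, $M\pp N$ is equivalent to elementarity for second-order arithmetic. \emph{Analytical in $x$} means definable in second-order arithmetic from the real $x$.

\begin{Thm}[Moschovakis {\cite[Section 6C]{Mos}}]\label{thm:basis}
Under $\PD$, every nonempty set of reals that is analytical in $x$ has an element that is analytical in $x$.
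\end{Thm}

By the Tarski--Vaught test, this gives the criterion on which the paper rests:
\begin{equation}\label{crit}\tag{B}
\parbox{0.84\textwidth}{\emph{Let $N\vDash\ZFC+\PD$ and let $M\subseteq N$ be an inner model. If $M$ contains every real that is analytical, in $N$, in a real of $M$, then $M\pp N$.}}
\end{equation}

\begin{Lem}\label{lem:abs}
Assume $(\dagger)$.
\begin{enumerate}[(1)]
\item If $N$ is a generic extension of $V$ and $N[G]$ is one of $N$, then $N\pp N[G]$.
\item For $a\in V$, the truth value of ``$\HC\vDash\varphi[a]$'' is the same in all generic extensions in which $a\in\HC$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose first that $G$ is generic for a collapse $\Col(\omega,\kappa)$. By homogeneity, a real definable in $N[G]$ from a real of $N$ lies in $N$, so \eqref{crit} applies. Now let $G$ be generic for any $\bP$. Take an infinite $\kappa\geq|\bP|$ and a $\Col(\omega,\kappa)$-generic $g$ over $N[G]$. Since $\bP\times\Col(\omega,\kappa)$ is forcing equivalent to $\Col(\omega,\kappa)$, the model $N[G][g]$ is a collapse extension of both $N$ and $N[G]$. So both are $\pp N[G][g]$, and therefore $N\pp N[G]$.

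(2) Given such an extension $V[G]$, let $g$ be generic over it for the collapse of the transitive closure of $\{a\}$. By (1), $V[G]$ and $V[g]$ both agree with $V[G][g]$ about the statement. By homogeneity, its value in $V[g]$ does not depend on $g$.
\end{proof}

The rest of this section is used only for Theorem~\ref{mainthm}(4). Our conventions on premice are those of~\cite{Outline}. An ordinal $\eta$ is a \emph{cutpoint} of a premouse if no extender $E$ on its sequence has $\mathrm{crit}(E)<\eta\leq\mathrm{lh}(E)$. An iteration is \emph{above $\eta$} if all its critical points are at least $\eta$. A premouse is \emph{countably $k$-iterable} if all countable premice that embed elementarily into it are $(k,\omega_1,\omega_1+1)$-iterable. We omit $k=\omega$.

\begin{Thm}[Jensen; Mitchell, Steel; Schimmerling, Zeman]\label{thm:fs}
${}$
\begin{enumerate}[(1)]
\item (Comparison.) Let $\cM$ and $\cN$ be sound and countably iterable. Suppose either that both are $a$-premice projecting to $a$, or that they have a common initial segment whose height is a cutpoint of both and is at least $\rho_\omega(\cM)$ and $\rho_\omega(\cN)$. Then one is an initial segment of the other.
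\item (Cores.) Let $\cN$ be $k$-sound and countably $k$-iterable, and let $\rho=\rho_{k+1}(\cN)$. The core $\fC=\fC_{k+1}(\cN)$ is $(k+1)$-sound and countably $k$-iterable, and $\rho_{k+1}(\fC)=\rho$. It agrees with $\cN$ below $(\rho^+)^{\cN}$, the core embedding is the identity on $\rho$, and some subset of $\rho$ definable over $\fC$ is missing from $\cN$.
\item Suppose that $V$ is the universe of a premouse whose levels are countably iterable. Then $\GCH$ holds, $\diamondsuit_\kappa$ holds for all regular $\kappa>\omega$, and $\square_\kappa$ holds for all uncountable cardinals $\kappa$ that are not subcompact.
\end{enumerate}
\end{Thm}

For (1) and (2), see \cite[Sections 3 and 5]{Outline}. In (3), $\GCH$ and $\diamondsuit_\kappa$ are the usual consequences of acceptability and condensation (see \cite{Outline,Schimmerling}), and $\square_\kappa$ is \cite[Theorem 0.1]{SZ}.\footnote{That paper uses Jensen's indexing of extenders. For the translation, see~\cite{Fuchs}.}

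Let $a$ be transitive. Call an $a$-premouse \emph{$n$-minimal} if it is sound, projects to $a$ and is not $n$-small, while all its proper initial segments are $n$-small. Such a premouse is pointwise definable from $a$ and the elements of $a$. By comparison, at most one is countably iterable, and this one is $\Mn(a)$. The next theorem concerns only countable sets.

\begin{Thm}[Woodin; Steel]\label{thm:mice}
Assume $\PD$, and let $n<\omega$.
\begin{enumerate}[(1)]
\item For each countable transitive $a$ there is an $n$-minimal $a$-premouse $F_n(a)$ with an iteration strategy $\Sigma_{n,a}$ for countable stacks of countable trees. The maps $a\mapsto F_n(a)$ and $(a,\cT)\mapsto\Sigma_{n,a}(\cT)$ are defined over $\HC$ by parameter-free formulas that depend only on $n$.
\item If $n$ is even, $\bP\in a$, and $G\times g$ is $\bP\times\Col(\omega,a)$-generic over $F_n(a)$, then $F_n(a)[G][g]$ is correct for $\Sigma^1_{n+2}$ statements about its reals.
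\end{enumerate}
\end{Thm}

See \cite{MSW} for existence and \cite{Steel95,MSW} for definability and correctness. These sources mostly treat premice over reals. The passage to transitive sets is standard (see \cite{SILE,Schlutzenberg}): $F_n(a)$ is built inside the mouse over a real coding $a$, and the model in (2) is a reorganization of the mouse over a real coding $a$, $G$ and $g$.

\begin{Lem}\label{lem:Mn}
Assume $(\dagger)$. For every $n$ and every transitive $a$, the premouse $\Mn(a)$ exists and is fully iterable. It equals $F_n(a)^{V[G]}$ whenever $a$ is countable in $V[G]$.
\end{Lem}

\begin{proof}
The premouse $F_n(a)^{V[G]}$ is coded by its theory with parameters from $a$, a subset of $\omega\times a^{<\omega}$. By Lemma~\ref{lem:abs}(2), this theory does not depend on $G$ and lies in $V$. So the same is true of the premouse.

In the same way, for an iteration $\cT\in V$, the branch $\Sigma_{n,a}(\cT)$ computed in an extension where $\cT$ is countable does not depend on the extension and lies in $V$. These branches give a strategy in $V$ for iterations of all set lengths, since a play defeating it would defeat $\Sigma_{n,a}$ after a collapse. Countable iterability follows by copying.
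\end{proof}

\section{Compactness numbers}\label{sec:compact}

The \emph{compactness number} of a logic is the least infinite $\kappa$ such that a theory has a model whenever all its subsets of size less than $\kappa$ do.

We use Woodin's stationary tower~\cite[Chapter 2]{Larson}. If $\delta$ is Woodin and $G\subseteq\bP_{<\delta}$ is generic, then in $V[G]$ there is an elementary $j\colon V\to N$, with $N$ transitive, such that $j(\delta)=\delta$, $V_\delta^N=V_\delta^{V[G]}$, and $j[\bigcup S]\in j(S)$ for all $S\in G$.

\begin{Thm}[Ikegami]\label{thm:compact}
If there is a proper class of Woodin cardinals, then Boolean-valued second-order logic has compactness number $\omega_1$.
\end{Thm}

\begin{proof}
Let $T$ be a theory all of whose countable subsets have Boolean-valued models. Choose a Woodin $\delta$ such that $V_\delta$ contains $T$, its language, and a model of each of these subsets. The set $S$ of countable subsets of $T$ is stationary, so it is a condition in $\bP_{<\delta}$. Take a generic $G$ containing $S$.

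Since $j[T]\in j(S)$, in $N$ the theory $j[T]$ has a Boolean-valued model in $V_{j(\delta)}^N=V_\delta^{V[G]}$. Being such a model is decided in $V_\delta$, so it is also one in $V[G]$. Hence $j[T]$ has a full model in a further generic extension. Formulas are finite, so $j[T]$ is $T$ with each nonlogical symbol $s$ renamed $j(s)$. Thus $T$ has a full model in a generic extension of $V$, and so a Boolean-valued model in $V$.

For the lower bound, take a second-order sentence characterizing $(\omega,<)$, together with the sentences ``$c$ has at least $n$ predecessors'' for $n<\omega$. Every finite subset of this theory has a two-valued model, but the theory has no full model in any extension.
\end{proof}

\section{The construction of G\"odel's Constructible Universe}\label{sec:L}

\begin{Def}[\cite{Ikegami}]
Let $\phi$ be a second-order formula in the language $\{\in\}$, and let $\vec a\in A^{<\omega}$. We say that $\phi[\vec a]$ is \emph{Boolean-valid} over $A$ if it has value $1$ in $(A,\in)$ for every complete Boolean algebra. The pair $(\phi,\vec a)$ is \emph{suitable} if for each $x\in A$, one of $\phi[x,\vec a]$ and $\neg\phi[x,\vec a]$ is Boolean-valid. It then \emph{defines} the set of $x$ for which the first alternative holds. Let $\Df(A)$ be the collection of the sets so defined.\footnote{We allow relation variables of all arities. Unary ones would give the same hierarchy, because by induction each infinite level is closed under the Quine--Rosser pairing function, which is first-order definable over it.} Put
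\[
\Lb_0=\emptyset,\qquad \Lb_{\alpha+1}=\Df(\Lb_\alpha),\qquad \Lb_\lambda=\bigcup_{\alpha<\lambda}\Lb_\alpha\ \text{ for limit }\lambda,\qquad \Cb=\bigcup_\alpha\Lb_\alpha.
\]
\end{Def}

Thus $(\phi,\vec a)$ is suitable exactly when it defines the same subset of the full structure $(A,\in)$ in all generic extensions. In particular, first-order formulas are suitable. G\"odel's arguments therefore show, in $\ZF$, that the levels are transitive, that $\Lb_\omega=V_\omega$, and that $\Cb$ is an inner model of $\ZF$. They also give a definable well-order of $\Cb$: order the new sets at each level by their least defining pairs.

Call an inner model $M$ of $\ZF$ \emph{generically correct} if $M[G]\pp V[G]$ whenever $G$ is generic over $V$ for a partial order in $M$. Trivially $V$ is generically correct.

\begin{Thm}[Ikegami]\label{mainthm}
Assume $(\dagger)$.
\begin{enumerate}[(1)]
\item Each level $\Lb_\alpha$, and hence $\Cb$, is the same in $V$ as in every generic extension.
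\item $\Cb$ is generically correct. Consequently all its generic extensions satisfy $\PD$.
\item If $M$ is a generically correct inner model of $\ZF$, then $(\Cb)^M=\Cb$. Consequently $\Cb$ is the least such model, and it satisfies $V=\Cb$ and the Axiom of Choice.
\item Among the inner models of $\ZFC$ closed under $\Mn$ for every $n$, the least is $\Cb$. It is the universe of a premouse and has no measurable cardinal. It satisfies $\GCH$, $\diamondsuit_\kappa$ for each regular $\kappa>\omega$, and $\square_\kappa$ for each cardinal $\kappa>\omega$.
\end{enumerate}
\end{Thm}

We assume $(\dagger)$ for the rest of the section. Let $A$ be infinite and transitive. When $A$ is countable, full second-order truth in $(A,\in)$ is first-order over $\HC$. By Lemma~\ref{lem:abs}(2), a formula $\phi[\vec a]$ therefore has the same truth value in all generic extensions in which $A$ is countable. Call it \emph{generically true} if it holds in them. Let $D(A)$ consist of all sets
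\[
\{x\in A\mid\phi[x,\vec a]\text{ is generically true}\},
\]
where $\phi$ is any second-order formula and $\vec a\in A^{<\omega}$. Then $D(A)$ is the same in $V$ as in every generic extension.

\begin{Lem}\label{lem:key}
Let $M$ be a generically correct inner model of $\ZF$. If $A\in M$ is infinite, transitive and well-orderable in $M$, then $\Df(A)^M=D(A)$.
\end{Lem}

\begin{proof}
By an extension of $M$ we mean $M[H]$, where $H$ is generic over $V$ for a partial order in $M$. Every condition lies in such a filter, so these extensions suffice to test Boolean-validity in $M$. Generic correctness gives:
\begin{equation}\label{star}\tag{$*$}
\parbox{0.84\textwidth}{In an extension of $M$ in which $A$ is countable, the formulas that hold in $(A,\in)$ are exactly the generically true ones.}
\end{equation}
A pair that is suitable in $M$ defines the same set in the extension by $\Col(\omega,A)$. So $\Df(A)^M\subseteq D(A)$ by~\eqref{star}.

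Conversely, let $\phi$ be any formula. Let $\chi$ be a second-order sentence saying that the domain is countable. Using Lemma~\ref{lem:force}, let $\phi^*$ be the formula
\[
\exists R\,\exists p\,\bigl(R\text{ is a partial order, $p$ is a condition, and }p\Vdash_R\chi\wedge\phi\bigr).
\]
Let $M[H]$ be any extension of $M$. There $A$ is infinite and well-orderable, so it carries a copy of $\Col(\omega,A)$. Hence some $R$ and $p$ satisfy $p\Vdash_R\chi$. Forcing over $M[H]$ with any such $R$ below $p$ produces an extension of $M$ in which $A$ is countable. By~\eqref{star}, $\phi^*[x,\vec a]$ holds in $M[H]$ if and only if $\phi[x,\vec a]$ is generically true. So $(\phi^*,\vec a)$ is suitable in $M$, and it defines the member of $D(A)$ given by $(\phi,\vec a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}, items (1)--(3)]
(1) By Lemma~\ref{lem:key}, $\Lb_{\alpha+1}=D(\Lb_\alpha)$ for infinite $\alpha$. This also holds in every generic extension, and $D$ is unchanged there. Now use induction on $\alpha$.

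(2) Let $\bP\in\Cb$, let $G$ be $\bP$-generic over $V$, and let $x\in\Cb[G]$ be a real. Suppose that $y=\{m\mid\theta(m,x)\}$ in $V[G]$, where $\theta$ is a formula of second-order arithmetic. By~\eqref{crit}, it suffices to show that $y\in\Cb[G]$.

Choose a name $\dot x\subseteq\bP\times\omega$ for $x$ in $\Cb$, and a limit $\lambda>\omega$ with $\bP,\dot x\in A=\Lb_\lambda$. Then
\[
\dot y=\{(p,m)\mid p\Vdash_{\bP}\theta(m,\dot x)\}\subseteq A
\]
is a name for $y$. By Lemma~\ref{lem:force}, it is second-order definable over $(A,\in)$ from $\bP$ and $\dot x$. The definition gives the same set in every generic extension $V[H]$. Indeed, if $G'$ is $\bP$-generic over $V[H]$, then $V[G']\pp V[H][G']$ by Lemma~\ref{lem:abs}. So a condition that decides $\theta(m,\dot x)$ over $V$ decides it the same way over $V[H]$, and such conditions are dense. The definition is thus suitable, $\dot y\in\Lb_{\lambda+1}$, and $y\in\Cb[G]$.

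Each instance of $\PD$ is a sentence of second-order arithmetic, so it passes from $V[G]$ to $\Cb[G]$. Every condition lies in some such $G$, so $\Cb$ satisfies $(\dagger)$.

(3) The levels $(\Lb_\alpha)^M$ are well-orderable in $M$. So Lemma~\ref{lem:key} and induction give $(\Lb_\alpha)^M=\Lb_\alpha$ for all $\alpha$. Hence $\Cb=(\Cb)^M\subseteq M$. By (2) we may take $M=\Cb$. Thus $\Cb$ satisfies $V=\Cb$, and with it the Axiom of Choice.
\end{proof}

For item (4) we need two more lemmas and an elementary fact:
\begin{equation}\label{cap}\tag{I}
\parbox{0.84\textwidth}{If $N$ is an inner model and $G$ is generic over $V$ for a partial order in $N$, then $N[G]\cap V=N$.}
\end{equation}
By $\in$-induction, it is enough to check this for a set $x\in N[G]\cap V$ with $x\subseteq V_\gamma^N$ for some $\gamma$. If $p$ forces $\tau=\check x$, where $\tau\in N$, then $x=\{z\in V_\gamma^N\mid p\Vdash\check z\in\tau\}\in N$.

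\begin{Lem}\label{lem:closed}
Let $N$ be an inner model of $\ZFC$. Suppose that each element of $N$ belongs to a transitive $a\in N$ such that $\Mn(a)\in N$ for all $n$. Then $N$ is generically correct, and hence $\Cb\subseteq N$.
\end{Lem}

\begin{proof}
Let $\bP\in N$, let $G$ be $\bP$-generic over $V$, and let $x=\sigma^G$ be a real with $\sigma\in N$. Suppose that $y$ is defined from $x$ in $V[G]$ by a $\Sigma^1_n$ formula $\theta$, where $n$ is even. Choose $a\ni(\bP,\sigma)$ as in the hypothesis, and let $g$ be $\Col(\omega,a)$-generic over $V[G]$.

In $V[G][g]$, the formula $\theta$ still defines $y$ by Lemma~\ref{lem:abs}, and $\Mn(a)^V=F_n(a)$ by Lemma~\ref{lem:Mn}. By Theorem~\ref{thm:mice}(2), $\theta$ defines $y$ over $F_n(a)[G][g]$, which is an element of $N[G][g]$. So $y\in N[G][g]\cap V[G]=N[G]$, by~\eqref{cap} applied in $V[G]$. Now use~\eqref{crit} and Theorem~\ref{mainthm}(3).
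\end{proof}

\begin{Lem}\label{lem:W}
There is a proper class premouse $\cW$, with countably iterable levels, whose universe satisfies the hypothesis of Lemma~\ref{lem:closed}.
\end{Lem}

\begin{proof}
We define passive premice $\cW_\alpha$, of height $\eta_\alpha$, starting with $\cW_0=V_\omega$ and taking unions at limits. Let $S_\alpha$ be the set of sound, countably iterable premice $\cM\trianglerighteq\cW_\alpha$ such that $\eta_\alpha$ is a cutpoint of $\cM$ and $\rho_\omega(\cM)\leq\eta_\alpha$. By comparison, $S_\alpha$ is linearly ordered by $\trianglelefteq$. Let $\cW_{\alpha+1}$ be the least passive premouse of which every member of $S_\alpha$ is a proper initial segment. Along with the recursion we prove the following.

\begin{Claim}\label{claim}
Let $\cN\trianglerighteq\cW_\alpha$ be a $k$-sound premouse with cutpoint $\eta_\alpha$ and $\rho_k(\cN)\geq\eta_\alpha$. If $\cN$ is countably $k$-iterable above $\eta_\alpha$, then it is countably $k$-iterable and $\rho_{k+1}(\cN)\geq\eta_\alpha$.
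\end{Claim}

Applied to $\cN=\cW_\alpha$ for each $k$ in turn, the claim gives $\cW_\alpha\in S_\alpha$. So the heights $\eta_\alpha$ are strictly increasing.

\begin{proof}[Proof of Claim~\ref{claim}]
We use induction on $\alpha$, and for fixed $\alpha$ on the height of $\cN$. By the induction hypothesis, for $\beta\leq\alpha$ no proper level of $\cN$ that extends $\cW_\beta$ projects below $\eta_\beta$. So the infinite cardinals of $\cN$ below $\eta_\alpha$ are exactly the $\eta_\beta$ with $\beta<\alpha$. By construction they are cutpoints of $\cN$.

An iteration of $\cN$ stays above $\eta_\alpha$ until it uses an extender $E$ of $\cW_\alpha$. Since indices increase, this can happen only at the start of a normal tree. Choose $\beta<\alpha$ and $\mathcal{Q}\in S_\beta$ such that $\mathrm{lh}(E)>\eta_\beta$ and $E$ is on the sequence of $\mathcal{Q}$. All critical points in that tree are at least $\eta_\beta$, and $\mathcal{Q}$ projects to $\eta_\beta$. So every extender applied to the root of the tree causes a drop to an initial segment of $\mathcal{Q}$. From $E$ onwards, the iteration is therefore an iteration of the countably iterable premouse $\mathcal{Q}$. The same description applies to countable elementary substructures of $\cN$. Hence $\cN$ is countably $k$-iterable.

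Suppose that $\rho_{k+1}(\cN)<\eta_\alpha$. This projectum is a cardinal of $\cN$, so it equals $\eta_\beta$ for some $\beta<\alpha$. Apply Theorem~\ref{thm:fs}(2). The core $\fC=\fC_{k+1}(\cN)$ extends $\cW_\beta$. It has $\eta_\beta$ as a cutpoint, since the core embedding would send an extender overlapping $\eta_\beta$ to another such extender. Above $\eta_\beta=\rho_{k+1}(\fC)$, iterations of $\fC$ of higher degree are iterations of degree $k$. So the claim for $\beta$, applied at the degrees $k+1,k+2,\dots$, shows that $\fC$ is countably iterable and that all its later projecta equal $\eta_\beta$. In particular $\fC$ is sound, and $\fC\in S_\beta$. But then $\fC\in\cW_{\beta+1}\trianglelefteq\cN$, although $\fC$ defines a subset of $\eta_\beta$ that is missing from $\cN$. This is a contradiction.
\end{proof}

Let $\cW=\bigcup_\alpha\cW_\alpha$. Fix a successor $\alpha=\beta+1$, and let $a$ be the transitive closure of $\{\cW_\alpha\}$. It remains to show that $\Mn(a)\in\cW$ for every $n$.

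Regard each level $\cN$ of $\Mn(a)$, including the last, as an extension of $\cW_\alpha$ by concatenating the extender sequences. Then $\eta_\alpha$ is a cutpoint of $\cN$. We show, by induction on the level and on $k$, that $\cN$ is a $k$-sound premouse with $\rho_k(\cN)\geq\eta_\alpha$. For $k=0$ this follows from the soundness of the earlier levels.

Suppose that it holds for $k$. The iterations of $\cN$ above $\eta_\alpha$ are its iterations as an $a$-premouse. By Claim~\ref{claim}, $\cN$ is countably $k$-iterable and $\rho_{k+1}(\cN)\geq\eta_\alpha$. So the core embedding of $\fC_{k+1}(\cN)$ into $\cN$ is the identity on $\eta_\alpha$. It also fixes $\eta_\alpha$, which by Theorem~\ref{thm:fs}(2) is the cardinal successor of $\eta_\beta$ in both structures. Its range thus includes $a\cup\{a\}$, so adding a constant for $a$ does not change the core. As $\cN$ is sound as an $a$-premouse, it is $(k+1)$-sound.

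Finally, $\Mn(a)$ projects to $a$. Regarded as an extension of $\cW_\alpha$, it is therefore a member of $S_\alpha$. Hence $\Mn(a)\in\cW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}, item (4)]
Let $a\in\Cb$ be transitive, and let $g$ be $\Col(\omega,a)$-generic over $V$. By Lemma~\ref{lem:Mn}, $\Mn(a)$ is definable from $a$ over $\HC^{V[g]}$. By item (2) and~\eqref{cap}, it lies in $\Cb[g]\cap V=\Cb$. So $\Cb$ is closed under all the operators $\Mn$. By Lemma~\ref{lem:closed}, it is contained in every inner model of $\ZFC$ with this property.

The remaining assertions are about $\Cb$ alone. By items (2) and (3) we may work inside it, and so assume $\ZFC$, $(\dagger)$ and $V=\Cb$. Lemmas~\ref{lem:closed} and~\ref{lem:W} then show that $V$ is the universe of $\cW$.

Suppose that $U$ is a normal measure on a measurable cardinal, and let $N$ be the ultrapower of $V$ by $U$. By elementarity, $N$ believes that $\Mn(a)$ exists for all $n$ and all its transitive sets $a$. Since $N$ is closed under countable sequences and includes $H_{\omega_2}$, it is correct about countable iterability. So $N$ is closed under the true operators $\Mn$. Lemma~\ref{lem:closed} gives $N=V$, contradicting $U\notin N$.

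There is therefore no measurable cardinal. A subcompact cardinal has measurable cardinals below it, so there is no subcompact cardinal either. Theorem~\ref{thm:fs}(3) now gives $\GCH$, $\diamondsuit_\kappa$ and $\square_\kappa$.
\end{proof}

\section{Questions}\label{sec:Q}

Apart from the assertion that $\PD$ holds over $\Cb$, the proofs of items (1)--(3) use $(\dagger)$ only through the conclusion of Theorem~\ref{thm:basis} in generic extensions.

\begin{Q}
Suppose that the conclusion of Theorem~\ref{thm:basis} holds in every generic extension. Does $(\dagger)$ follow?
\end{Q}

Our proof of $\square_\kappa$, like Ikegami's, passes through a premouse.

\begin{Q}
Is there a short proof of $\square_\kappa$ in $\Cb$ that works directly with the levels $\Lb_\alpha$?
\end{Q}

\end{document}
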